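\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\ap{{\alpha'}}
\def\cA{{\cal A}}
\def\cC{{\cal C}}
\def\cM{{\cal M}}
\def\cS{{\cal S}}
\def\bk{{\bf k}}
\def\bq{{\bf q}}
\def\bb{{\bf b}}
\def\bl{{\boldsymbol\ell}}
\def\Disc{{\rm Disc}\,}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\vspace*{2cm}
\begin{center}
{\Large\bf Scattering arbitrary string states off D-branes:\\[4mm]
the eikonal operator at second order}\\
\vskip 2.5cm
{\large\bf Abstract}
\end{center}

We compute the long-range part of the annulus amplitude for the scattering of arbitrary closed superstring states off D$p$-branes, to next-to-leading order at high energy and to all orders in $\ap$. Once the square of the disk is removed, what remains is the Reggeon vertex times a single function of $s$ and $t$, which we find in closed form. This determines the string eikonal operator at second order in the charge of the branes.

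\vfill
\end{titlepage}

\section*{Introduction}

A fast closed string that passes a stack of D$p$-branes is deflected and, through tidal forces, excited to higher mass and spin. At leading order both effects are described by the eikonal operator, introduced for string-string collisions in \cite{ACV} and adapted to branes in \cite{DDRV10}. Bianchi and Teresi \cite{BT} tested this description on the transition from a graviton to a state in the first Regge trajectory. They found that the disk grows with the energy as $E^2$ and the annulus as $E^3$, and they wrote the dominant term of the annulus as a convolution of two disks.

The tree level is by now well understood. Following \cite{BM}, the Regge limit of the disk was obtained for arbitrary states in \cite{DDRV13}, including the longitudinal polarizations neglected in \cite{BT,BM}. Subleading trajectories of the bosonic string have recently been studied in \cite{CKL}.

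Less is known at one loop. The $E^3$ term only iterates the disk. The first new quantity, the second-order eikonal, lies in the terms of order $E^2$. For the elastic scattering of a massless state these were computed in \cite{DDRV10} in the field theory limit, together with string corrections that were not claimed to be complete (see \cite{BAC} for the string-string analogue). In supergravity they were obtained for elastic and inelastic massless transitions in \cite{CDRT}. The corresponding operator on the string Hilbert space is described as unknown in \cite{DDRV13,CDRT}, and we are not aware of a later determination. The subject is reviewed in \cite{Review}.

Here we determine this operator. Our main result, eqs.~(\ref{eta}) and (\ref{main}), gives the two-massless-particle cut of the annulus in the $t$-channel at orders $E^3$ and $E^2$. It holds for any two states of the Type II string, whatever their level, sector and polarization, and it is exact in $\ap$. In terms of the impact parameter $\bb$ it says that the second-order eikonal is
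\be
2\hat\delta_2=\int_0^{2\pi}\frac{d\sigma}{2\pi}:2\delta_2\big(s,\bb+X(\sigma)\big):
\label{intro}
\ee
where $X$ is the oscillator part of the string coordinate and $\delta_2$ is known to all orders in $\ap/b^2$. We do not treat terms that decay exponentially in $b$, nor surfaces with more than two boundaries.

The method combines three known ideas. The long-range force is read from a two-particle cut, as in classical gravity \cite{NR}. The Regge limit of a sphere amplitude factorizes on the Reggeon vertex \cite{ABC,BPST}. Regge boundedness turns the integral of a two-graviton amplitude into a product of shock-wave operators \cite{KKSZ}. The new step is an estimate that joins the last two regimes for arbitrary states. It shows that the second-order eikonal comes entirely from the Regge tail of that integral.

Section \ref{Kin} fixes the kinematics and the vertex operators. Section \ref{Tree} establishes the properties of tree-level amplitudes that we need. In Section \ref{Loop} we compute the cut of the annulus, first for massless and then for arbitrary states, and apply the result to the first Regge trajectory. Section \ref{Eik} contains the eikonal operator and three checks, and Section \ref{Concl} our conclusions. The massless annulus is reduced to a momentum integral in an Appendix.

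\section{Kinematics and vertex operators}
\label{Kin}

\subsection{Kinematics}

We take $p\le6$ and write $\cS=1+i\cA/2E$. The initial and final states $i,f$ have masses $\ap M^2_{i,f}=4N_{i,f}$, so that our level $N=0,1,\dots$ is one less than that of \cite{BT}. They carry no spatial momentum along the branes. We set
\be
q=p_f-p_i\,,\qquad s=E^2\,,\qquad t=-q^2\,,\qquad \tau=\frac{\ap t}{4}\,,\qquad \beta=\frac{5-p}{2}
\ee
Let $\hat t$ be the unit time vector and $e$ the unit spatial vector orthogonal to $q$ in the scattering plane. The mass-shell conditions give
\be
p_i=E\hat t+Pe+xq\,,\qquad x=\frac{M_f^2-M_i^2-t}{2t}\,,\qquad E^2-P^2=\mu^2\equiv M_i^2-x^2t
\ee
With $\gamma=(E+P)/2$, define null vectors $n,\bar n$, with $n\cdot\bar n=-1$, by
\be
\hat t=\gamma n+\frac{\bar n}{2\gamma}\,,\qquad e=-\gamma n+\frac{\bar n}{2\gamma}
\label{boost}
\ee
Then
\be
p_i=\bar n+\frac{\mu^2}{2}\,n+xq\,,\qquad P=\gamma-\frac{\mu^2}{4\gamma}
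\ee
We keep $n$, $\bar n$ and $q$ fixed as $E\to\infty$. The external states are thus independent of $E$, and it is the branes that are boosted. The quantities $E$, $P$ and $\gamma$ agree up to relative corrections $O(1/E^2)$. Boldface vectors lie in the $8-p$ directions orthogonal to the branes and to $e$.

For the states we use the light-cone, or DDF \cite{DDF}, basis built on $n$. It spans the physical spectrum in all four sectors, longitudinal polarizations included. At fixed direction of $q$, the covariant polarizations of these states are rational functions of $\sqrt t$.

\subsection{Vertex operators}

In this basis the Reggeon vertex is \cite{DDRV13}
\be
W(\bk)=\int_0^{2\pi}\frac{d\sigma}{2\pi}:e^{i\bk\cdot X(\sigma)}:\,,\qquad
X=i\sqrt{\frac{\ap}{2}}\sum_{m\ne0}\frac{A_me^{im\sigma}+\tilde A_me^{-im\sigma}}{m}
\ee
Its matrix elements $W_{fi}$ are polynomials in $\bk$, and $W_{00}=1$ for a massless state that keeps its polarization.

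We will use the following property \cite{ABC,BPST,DDRV13}. Consider the state of level $N$ and spin $2N+2$ with polarization $n\otimes\dots\otimes n$ and momentum $k$, where $n\cdot k=0$. Its coupling to $i$ and $f$ is $W_{fi}(\bk)$ times a factor independent of $i$ and $f$. Indeed, its vertex operator is $e^{ik\cdot X}$ times $(n\cdot\partial X\;n\cdot\bar\partial X)^{N+1}$, plus terms containing $n\cdot\Psi$ or $n\cdot\tilde\Psi$. In the light-cone gauge the prefactor is constant and the other terms vanish.

A boundary emits a definite massless closed string state with momentum $k$ transverse to the branes \cite{Boundary}, which we call a {\it source}. Its NS-NS part consists of a Lorentz-invariant dilaton term and of a polarization proportional to $-\hat t\otimes\hat t+\sum_ae_a\otimes e_a$, where $e_1,\dots,e_p$ point along the branes. Its R-R part has field strength $k\wedge\hat t\wedge e_1\wedge\dots\wedge e_p$. The vertex operator of a source is therefore polynomial in $k$ and of degree two in $\hat t$.

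\section{Tree level amplitudes}
\label{Tree}

\subsection{One source: the pole of the disk}

Let the momentum of a source be $k=\bk+{\rm const}\cdot n+O(\gamma^{-2})$. By (\ref{boost}), its three-point amplitude with two string states is
\be
\cM_3(k)=g\left[\gamma^2W(\bk)+\gamma\,U(\bk)\right]+O(1)\,,\qquad
g=\frac{4\pi^{\frac{9-p}{2}}R_p^{7-p}}{\Gamma(\frac{7-p}{2})}
\label{M3}
\ee
Here $R_p$ is the radius of the $p$-brane geometry, and the normalization is that of \cite{DDRV10}. The term $W$ comes from the polarization $n\otimes n$. The term $U$ is defined as the light-cone vertex of the R-R field $\bk\wedge n\wedge e_1\wedge\dots\wedge e_p$, and it vanishes between two NS-NS states. Neither operator depends on the transverse momentum of the state it acts on, because both polarizations are invariant under null rotations about $n$.

The long-range part of the disk is its massless pole,
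\be
\cA^{disk}=\frac{g}{\bq^2}\left[E^2W(\bq)+E\,U(\bq)+O(1)\right]+\hbox{regular}
\label{disk}
\ee

\subsection{Two sources}

Let $\cM$ be the sphere amplitude for $i\to f$ with absorption of two sources of momenta $k_{1,2}=q/2\pm\ell$, where $\ell=\ell_ze+\bl$. On shell $\ell\cdot q=0$ and $\ell^2=t/4$, and we write $\ell_z=\frac12\sqrt t\cos\theta$. Define
\be
\Lambda=\frac{\ap P\sqrt t}{4}\,,\qquad \nu=-\frac{\ap P\ell_z}{2}=-\Lambda\cos\theta\,,\qquad \xi=\frac{\tau-N_i-N_f}{2}
\ee
Then $-\ap(p_i+k_{1,2})^2/4=\pm\nu-\xi$. Thus $\cM$ has $s$-channel poles at $\nu=\xi+N$ and $u$-channel poles at $\nu=-\xi-N$. Near the former
\be
\cM\approx\frac{\ap}{4}\,\frac{\cM_3(k_2)\,\Pi_N\,\cM_3(k_1)}{\xi+N-\nu}
\label{spole}
\ee
where $\Pi_N$ projects on the physical states of level $N$.

Fix three punctures. The integrand of $\cM$ is $|z|^{\ap p_i\cdot k_1}|1-z|^{-2\tau}$ times a finite sum of monomials in $z,\bar z,1-z,1-\bar z$. Their exponents are integers in every sector, by the GSO projection, and their coefficients are polynomial in $k_1,k_2,\hat t$. Each term is integrated with
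\be
\int\frac{d^2z}{\pi}z^{a-1}\bar z^{\bar a-1}(1-z)^{c-1}(1-\bar z)^{\bar c-1}
=\frac{\Gamma(a)\Gamma(c)\Gamma(1-\bar a-\bar c)}{\Gamma(1-\bar a)\Gamma(1-\bar c)\Gamma(a+c)}
\label{VS}
\ee
where $d^2z=d\,{\rm Re}z\,d\,{\rm Im}z$. Up to integers, $a$ and $\bar a$ equal $\xi-\nu$, while $c$ and $\bar c$ equal $-\tau$. Hence, for any pair of states,
\be
\cM=\frac{\Gamma(1-\tau)}{\Gamma(\tau)}\,Z(\nu)\,Q\,,\qquad
Z(\nu)=\frac{\Gamma(\xi-\nu)\Gamma(\xi+\nu)}{\Gamma(1-\xi+\nu)\Gamma(1-\xi-\nu)}
\label{struct}
\ee
where $Q$ is a polynomial in $k_1,k_2,\hat t$ whose coefficients are rational in $\nu$ and $\sqrt t$.

The function $Z$ is even. In closed sectors away from the real axis Stirling's formula gives
\be
Z(\nu)=(-\nu^2)^{2\xi-1}\left[1+O(\nu^{-2})\right]
\label{stirling}
\ee
and the coefficients of the full asymptotic series are polynomials in $\xi$. By the reflection formula,
\be
Z(\nu)=\left[\frac{\Gamma(\xi+\nu)}{\Gamma(1-\xi+\nu)}\right]^2\frac{\sin\pi(\xi+\nu)}{\sin\pi(\xi-\nu)}
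\label{arcs}
\ee
so $|Z|$ obeys the same power bound on large arcs that cross the positive axis between poles.

\subsection{Regge limit at fixed $\ell$}

Let $\gamma\to\infty$ with $0<\arg\gamma<\pi$, at fixed $t$ and $\ell$ with $\ell_z\neq0$. We claim that
\be
\cM_{fi}=\gamma^{2+2\tau}\left[W_{fi}(\bq)\,C(t,\ell)+O(1/\gamma)\right]
\label{regge}
\ee
with $C$ independent of $i$ and $f$. This is Reggeon factorization \cite{ABC,BPST}. Since we need it in all sectors and with R-R sources, we give a short derivation.

Fix the directions of $q$ and $\ell$, and let $\nu_0=-\ap\gamma\ell_z/2$. Equations (\ref{struct}) and (\ref{stirling}) give an asymptotic series
\be
\cM_{fi}\sim\frac{\Gamma(1-\tau)}{\Gamma(\tau)}(-\nu_0^2)^\tau\sum_{j\le J}\gamma^jR^{fi}_j
\ee
with $J$ finite and each $R_j^{fi}$ rational in $\sqrt t$. At $\tau=N\ge1$ the prefactor has a pole and $Z$ is rational, so the series is the Laurent expansion in $\gamma$ of the residue.

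The residue is a sum over the states of level $N$ and momentum $q$, each coupled to the pair $(i,f)$ and to the pair of sources. Changing $\gamma$ boosts the sources in the $(\hat t,e)$ plane. This boost fixes $q$, so a state of boost weight $w$ contributes a multiple of $\gamma^w$. The largest weight at level $N$ is $2N+2$. It belongs to a single state, the one with polarization $n\otimes\dots\otimes n$, whose coupling to $(i,f)$ is proportional to $W_{fi}(\bq)$.

It follows that $R^{fi}_j=0$ for $j>2$ and $R_2^{fi}=W_{fi}R_2^{00}$ at infinitely many values of $\sqrt t$. Rational functions that agree at infinitely many points are equal, and (\ref{regge}) follows.

\subsection{Expansion at fixed $\nu$}

The loop integral runs from $\nu=O(1)$ to $\nu=O(\gamma)$, so we need an estimate valid on this whole range. Let a bar denote the average over the direction of $\bl$, on the sphere $S^{6-p}$ orthogonal to $\bq$.

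After averaging, $Q$ is a polynomial in $\ell_z$ and $\gamma^{\pm1}$ with coefficients rational in $\nu$. Substituting $\ell_z=-2\nu/\ap P$ and clearing the denominators, we obtain for some integer $K$ the {\it exact and finite} expansion
\be
(P/\gamma)^K\,\overline{\cM}=\sum_{r\le4}\gamma^rF_r(\nu)
\label{finite}
\ee
The bound $r\le4$ holds because at fixed $\nu$
\be
k_{1,2}=\bk_{1,2}\pm\frac{2\nu}{\ap}\,n+O(\gamma^{-2})\,,\qquad \bk_{1,2}=\frac\bq2\pm\bl\,,\qquad \bl^2=\frac t4
\label{limk}
\ee
while each source is at most quadratic in $\gamma$.

Each $F_r$ is $Z$ times a rational function of $\nu$, and it is even because the two sources are identical. A non-zero $F_r$ therefore behaves as $a_r(-\nu^2)^{\tau+j_r}[1+O(\nu^{-2})]$, with $a_r\ne0$ and $j_r$ an integer.

Now put $\nu=-\Lambda\cos\theta$ and let $\gamma\to\infty$ at fixed $\theta$. The $r$-th term of (\ref{finite}) is asymptotic to a multiple of
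\be
a_r\,\gamma^{2\tau+r+2j_r}(\cos^2\theta)^{\tau+j_r}
\ee
Two terms with the same power of $\gamma$ have different powers of $\cos\theta$, so they cannot cancel. Comparison with (\ref{regge}) then shows that $r+2j_r\le2$, and that the terms which saturate the bound are proportional to $W_{fi}$. In other words,
\be
F_r=\begin{cases}
W_{fi}(\bq)\,c_r(t)\,(-\nu^2)^{\tau+1-r/2}+O(|\nu|^{2\tau-r}) & r\ \hbox{even}\\[1mm]
O(|\nu|^{2\tau+1-r}) & r\ \hbox{odd}
\end{cases}
\label{tails}
\ee
The coefficients $c_r$, some of which may vanish, do not depend on the states.

\section{One-loop amplitudes (annulus)}
\label{Loop}

\subsection{The two-particle cut}

Open strings carry no transverse momentum, so cuts in $t$ come from the degeneration in which both boundaries shrink. There the annulus factorizes into a sphere joined to two boundary states by closed string propagators. The massless part is
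\be
\cA^{ann}\supset\frac12\int\frac{d^{9-p}k_1}{(2\pi)^{9-p}}\,\frac{\cM}{k_1^2\,k_2^2}
\label{loopint}
\ee
where the factor $1/2$ accounts for the exchange of the boundaries. Every other pair of states has its threshold at $\tau\ge1$. On the cut only the on-shell value of $\cM$ matters \cite{PS}. We define $\Disc\cA=[\cA(t+i0)-\cA(t-i0)]/2i$ and work from now on at fixed $0<\tau<1/2$.

Integrate over $\ell_z$ last. At fixed $\ell_z$ the two propagators form a bubble in $8-p$ dimensions with equal masses $|\ell_z|$. Its threshold is $t=4\ell_z^2$. Its discontinuity is the average of the numerator times the phase space $\Omega(t)(1-4\ell_z^2/t)^\beta$, where
\be
\Omega(t)=\frac{(t/16\pi)^\beta}{8\sqrt t\,\Gamma(\beta+1)}
\ee

The poles of $\cM$ need a prescription. As usual for the Regge limit of a string amplitude, we give the energy a phase, $0<\arg E<\pi$. Real values of $\ell_z$ then form a tilted line in the $\nu$ plane. This continues the Feynman prescription for all poles except the finitely many with $\xi+N<0$. These lie at $|\ell_z|=O(1/E)$, and we pass them on the side dictated by the Feynman $i0$. The detour adds branch points, the anomalous thresholds, only at $|t|=4|\ell_z|^2=O(1/s)$. Hence, at fixed $t$ and large $E$,
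\be
\Disc\cA^{ann}=\frac{\Omega(t)}{2\pi\ap P}\int_{-\Lambda}^{\Lambda}d\nu\left(1-\frac{\nu^2}{\Lambda^2}\right)^{\beta}\overline{\cM}
\label{cut}
\ee
The contour is straight outside a fixed disk. It leaves the $s$-channel poles on its right and the $u$-channel poles on its left. We call $\cC$ its extension to infinity.

We will need one asymptotic formula. If $F=c\,(-\nu^2)^{\tau-1}+O(|\nu|^{2\tau-4})$, then
\be
\int_{-\Lambda}^{\Lambda}d\nu\left(1-\frac{\nu^2}{\Lambda^2}\right)^{\beta}F
=\int_\cC d\nu\,F+c\,\Lambda(-\Lambda^2)^{\tau-1}B(\tau-\tfrac12,\beta+1)+O(\Lambda^{-2})
\label{asym}
\ee
with $B$ the Beta function. To see this, subtract the first term on the right. The weight in the difference is $O(\nu^2/\Lambda^2)$ near the origin, so $F$ can be replaced by its asymptotic form with an error $O(\Lambda^{-2})$. Setting $\nu=u\Lambda$ leaves
\be
\int_{-\infty}^{\infty}du\left[(1-u^2)_+^\beta-1\right]|u|^{2\tau-2}=B(\tau-\tfrac12,\beta+1)
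\label{beta}
\ee
where $(1-u^2)^\beta_+$ vanishes for $|u|>1$. The integral converges because $0<\tau<1/2$ and $\beta>-1$.

\subsection{Massless to massless}

For two gravitons the annulus is known in full. We show in the Appendix that, up to its overall kinematic factor, it takes the form (\ref{loopint}) with $\cM$ replaced by
\be
\frac{\ap g^2s^2}{4\pi}\int_{-\infty}^{\infty}dy\int_0^{2\pi}d\sigma\,e^{-2\nu y}\left|2\sinh\frac{y+i\sigma}{2}\right|^{-2\tau}
=\frac{\ap g^2s^2}{4}\,\frac{\Gamma(1-\tau)}{\Gamma(\tau)}\,Z(\nu)
\label{M0}
\ee
where $\xi=\tau/2$. We insert this in (\ref{cut}) and use (\ref{asym}). The integral along $\cC$, which can be taken to be the imaginary axis, sets $y=0$. The result is
\be
\Disc\cA^{ann}_{00}=\frac{ig^2E^3\Omega}{4}\,V(\tau)+\eta(s,t)+O(E)\,,\qquad V(\tau)=\frac{\Gamma(1-2\tau)}{\Gamma(1-\tau)^2}
\label{elastic}
\ee
The function $V$ is the two-Reggeon vertex of \cite{ACV,DDRV10} with both Reggeons on the massless shell. The second term is
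\be
\eta=\frac{g^2E^3\Omega}{8\pi}\,\frac{\Gamma(1-\tau)}{\Gamma(\tau)}\,\Lambda(-\Lambda^2)^{\tau-1}B(\tau-\tfrac12,\beta+1)
\label{eta0}
\ee
in which we may set $\Lambda=\ap E\sqrt t/4$. Explicitly,
\be
\boxed{\;\eta(s,t)=-\frac{g^2s}{64\pi}\left(\frac{t}{16\pi}\right)^{\frac{5-p}{2}}
\frac{\Gamma(1-\tau)\,\Gamma(\tau-\frac12)}{\Gamma(1+\tau)\,\Gamma(\tau+3-\frac p2)}
\left(\frac{e^{-i\pi}\ap^2st}{16}\right)^{\tau}\;}
\label{eta}
\ee
It grows as $E^{2+2\tau}$, like the disk. Since (\ref{cut}) is exact, no string correction to the cut is missing at this order.

\subsection{Arbitrary states}

We now insert (\ref{finite}) in (\ref{cut}). The factor $(P/\gamma)^K$ is independent of $\nu$ and equals $1+O(E^{-2})$, so it can be dropped. Let
\be
I_r=\gamma^{r-1}\int_{-\Lambda}^{\Lambda}d\nu\left(1-\frac{\nu^2}{\Lambda^2}\right)^\beta F_r
\ee
We estimate these finitely many integrals with (\ref{tails}).
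\begin{itemize}
\item For $r=4$, eq.~(\ref{asym}) gives $I_4=\gamma^3\int_\cC F_4+W_{fi}\,d_4\,\gamma^{2+2\tau}+O(\gamma)$.
\item For $r=3$ we have $F_3=O(|\nu|^{2\tau-2})$. Removing the weight and the endpoints changes the integral by $O(\Lambda^{2\tau-1})$, so $I_3=\gamma^2\int_\cC F_3+O(\gamma^{1+2\tau})$.
\item For even $r\le2$ the leading power in (\ref{tails}) integrates to a Beta function. The remainder integrates to $O(1)$ if $r=2$, and to $O(\Lambda^{2\tau+1-r})$ if $r\le0$. Thus $I_r=W_{fi}\,d_r\,\gamma^{2+2\tau}+O(\gamma)$.
\item For odd $r\le1$ the bound in (\ref{tails}) gives $I_r=O(\gamma^{1+2\tau})$.
\end{itemize}
Each $d_r$ is $c_r$ times a function of $t$, and is therefore independent of the states. The terms of order $\gamma^{2+2\tau}$ add up to $W_{fi}$ times a universal function. Taking $i$ and $f$ to be the same graviton, we see from (\ref{elastic}) that this function is $\eta$.

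It remains to evaluate the two integrals along $\cC$. By (\ref{arcs}) and (\ref{tails}), $F_4$ and $F_3$ are $O(|\nu|^{2\tau-2})$ on large arcs. Since $\tau<1/2$ we can close the contour to the right, as in \cite{KKSZ}. The residues follow from (\ref{spole}), (\ref{limk}) and (\ref{M3}):
\begin{align}
\int_\cC d\nu\,F_4&=\frac{i\pi\ap g^2}{2}\sum_{N\geq0}\overline{W_2\,\Pi_NW_1}\\
\int_\cC d\nu\,F_3&=\frac{i\pi\ap g^2}{2}\sum_{N\geq0}\left(\,\overline{W_2\,\Pi_NU_1}+\overline{U_2\,\Pi_NW_1}\,\right)
\end{align}
where $W_a=W(\bk_a)$ and $U_a=U(\bk_a)$. These convergent sums run over the whole spectrum and define the operator products. Collecting terms, we obtain our main result:
\be
\boxed{\;\begin{aligned}
\Disc\cA^{ann}_{fi}={}&\frac{ig^2\Omega(t)}{4}\,\langle f|\,E^3\,\overline{W_2W_1}+E^2\,\overline{(W_2U_1+U_2W_1)}\,|i\rangle\\[1mm]
&+\eta(s,t)\,\langle f|W(\bq)|i\rangle+O(E^{1+2\tau})
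\end{aligned}\;}
\label{main}
\ee
It holds for any fixed states $i,f$, for $p\le6$, $0<\tau<1/2$ and $0<\arg s<2\pi$.

The first line is the cut of the convolution of two disks (\ref{disk}),
\be
\frac{i}{4E}\int\frac{d^{8-p}\bk}{(2\pi)^{8-p}}\,\cA^{disk}(\bq-\bk)\,\cA^{disk}(\bk)
\label{conv}
\ee
kept to order $E^2$. The second line is the part that does not follow from iteration.

\subsection{Massless to first Regge trajectory}

Let us evaluate (\ref{main}) for the process of \cite{BT}. The initial state is a graviton with polarization $h$. The final state has level $N$, spin $2N+2$ and polarization ${\bf B}\otimes\dots\otimes{\bf B}$, with ${\bf B}^2=0$ and ${\bf B}\cdot{\bf B}^*=1$. Then $U$ drops out and only the oscillators $A_{-1},\tilde A_{-1}$ contribute, so that
\be
W_{N0}(\bq)=({\bf B}\cdot h\cdot{\bf B})\,\frac{(\ap/2)^N}{N!}\,({\bf B}\cdot\bq)^{2N}
\ee

Normal ordering $W_2W_1$ produces $|2\sin\frac\sigma2|^{-2\tau}$, with $\sigma=\sigma_1-\sigma_2$. It also replaces $({\bf B}\cdot\bq)^2$ by
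\be
({\bf B}\cdot\bq)^2\cos^2\frac\sigma2+4({\bf B}\cdot\bl)^2\sin^2\frac\sigma2
\ee
The part of ${\bf B}$ orthogonal to $\bq$ has square $({\bf B}\cdot\bq)^2/t$. Under the average we may therefore replace $4({\bf B}\cdot\bl)^2$ by $({\bf B}\cdot\bq)^2\cos^2\chi$, where $\chi$ is a polar angle on $S^{6-p}$. Expand $(1-\sin^2\chi\sin^2\frac\sigma2)^N$ and use
\be
\overline{\sin^{2j}\chi}=\frac{(3-\frac p2)_j}{(\frac{7-p}{2})_j}\,,\qquad
\int_0^{2\pi}\frac{d\sigma}{2\pi}\left|2\sin\frac\sigma2\right|^{-2\tau}\sin^{2j}\frac\sigma2=V(\tau)\frac{(\frac12-\tau)_j}{(1-\tau)_j}
\ee
where $(a)_j=\Gamma(a+j)/\Gamma(a)$. This gives, for every spin,
\be
\Disc\cA^{ann}_{N0}=W_{N0}(\bq)\left[\frac{ig^2E^3\Omega V}{4}\,
{}_3F_2\!\left(\begin{matrix}-N,\ \frac12-\tau,\ 3-\frac p2\\[1mm] 1-\tau,\ \frac{7-p}{2}\end{matrix}\,;1\right)+\eta\right]+O(E^{1+2\tau})
\ee
The spin dependence of the $E^2$ term is exactly that of the disk.

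\section{Eikonal interpretation}
\label{Eik}

\subsection{The second-order operator}

A cut fixes an amplitude up to terms meromorphic at $t=0$. Regular terms have short range. A pole would correct the strength of single massless exchange, and it could arise in two ways. The first is through the massless tadpole on the annulus, which vanishes by supersymmetry.

The second is through the region $k_1=O(1/E)$, $k_2\approx q$ of (\ref{loopint}), which we bound by power counting. There $\nu=O(1)$ and $\int d^{9-p}k_1/k_1^2\sim E^{p-7}$. At $\bk_1=0$ the $\gamma^2$ part of the first source is pure gauge and its $\gamma$ part vanishes. They leave only a term supported at $e\cdot k_1=0$, which is the soft end of (\ref{conv}). The $\gamma^4$ term linear in $\bk_1$ is odd and integrates to zero. The rest of $\cM$ is $O(E^2)$, so the region contributes $O(E^{p-5})$, which is at most $O(E)$. No further pole appears at orders $E^3$ and $E^2$.

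We can now Fourier transform with respect to $\bq$. The transform is taken after the high energy expansion, as is appropriate for $\sqrt\ap\ll b\ll\ap E$. The convolution (\ref{conv}) becomes a product, and $W(\bq)$ shifts $\bb$ by $X(\sigma)$. Let $2\hat\delta_1$ be the transform of (\ref{disk}) divided by $2E$, which for $p=6$ contains the usual Coulomb divergence. Then the long-range S-matrix is
\be
\cS=1+2i\hat\delta_1+\frac12(2i\hat\delta_1)^2+2i\hat\delta_2+\dots
\ee
up to one-loop terms that grow at most logarithmically with $E$. The operator $\hat\delta_2$ has the form (\ref{intro}), with
\be
2\delta_2(s,\bb)\simeq\frac{1}{2\pi E}\int_0^{t_0}dt\,\eta(s,t)\,Y(b,t)\,,\qquad
Y(b,t)=\int\frac{d^{8-p}\bq}{(2\pi)^{8-p}}\frac{e^{i\bq\cdot\bb}}{\bq^2+t}
\label{delta2}
\ee
Here $\simeq$ means equality of the large $b$ expansions, which do not depend on the choice of $t_0<2/\ap$.

The operator $\hat\delta_2$ contains no fermionic oscillators and no oscillators along the branes. It commutes with the leading part of $\hat\delta_1$ and obeys the selection rules found at tree level in \cite{DDRV13}. The R-R field enters at this order in the energy only through the square of $\hat\delta_1$, as it does in supergravity \cite{CDRT}.

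Every term of (\ref{delta2}) follows from the expansion of (\ref{eta}) in $\tau$, using
\be
\int_0^\infty dt\left(\frac t4\right)^aY(b,t)=\frac{\Gamma(a+1)\,\Gamma(a+4-\frac p2)}{\pi^{4-\frac p2}\,b^{2a+8-p}}
\ee
and its derivatives with respect to $a$. For $p\le5$ the first two terms are
\begin{align}
2\delta_2={}&\frac{\sqrt\pi\,\Gamma(\frac{13}{2}-p)}{4\,\Gamma(6-p)}\,\frac{ER_p^{14-2p}}{b^{13-2p}}\nonumber\\
&\times\left\{1+\frac{(7-p)(13-2p)}{4}\,\frac{\ap}{b^2}\left[\log\frac{\ap^2s}{4b^2}-i\pi+\kappa_p\right]+\dots\right\}
\label{expand}
\end{align}
where, with $\psi=\Gamma'/\Gamma$,
\be
\kappa_p=\psi(\tfrac32)-2\psi(1)-\psi(3-\tfrac p2)+\psi(\tfrac{9-p}{2})+\psi(\tfrac{15}{2}-p)
\ee
The effective expansion parameter is $(\ap/b^2)\log(\ap E/b)$. For D6-branes the supergravity term vanishes and the second-order phase is purely stringy:
\be
2\delta_2=\frac{\pi\ap ER_6^2}{8b^3}+\dots
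\ee

\subsection{Checks}

{\it Field theory limit.} The first term of (\ref{expand}) is eq.~(2.32) of \cite{DDRV10}, which was shown there to reproduce the second-order deflection of a null geodesic in the $p$-brane metric.

\medskip\noindent
{\it Cancellation of a spurious pole.} The cut (\ref{cut}) is regular at $\tau=1/2$, but the $E^3$ term of (\ref{main}) is not. The region $\sigma_1\to\sigma_2$ gives, as an operator identity,
\be
W_2W_1\approx\frac{W(\bq)}{\pi(1-2\tau)}
\ee
At $\tau=1/2$ the term $\eta$ also grows as $E^3$, and (\ref{eta0}) gives
\be
\eta\approx-\frac{ig^2E^3\Omega}{4\pi(1-2\tau)}
\ee
The two poles cancel for every pair of states. This tests the operator structure of (\ref{main}) as well as the relative normalization.

\medskip\noindent
{\it Unitarity.} The imaginary part of (\ref{expand}) is negative and has long range, so it cannot describe absorption by the branes. For real $E$, the half residues in (\ref{cut}) give the contribution of physical intermediate strings:
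\be
\frac{i\Omega}{4P}\sum_{N\ge0}\left(1-\frac{(\xi+N)^2}{\Lambda^2}\right)_+^\beta\overline{\cM_3\,\Pi_N\,\cM_3}
\ee
The first line of (\ref{main}) is the same sum with unit weight. The difference is dominated by $N\sim\Lambda$. At such levels the singularity $(1-z)^{-\tau}$ of each chiral operator product gives
\be
W_2\,\Pi_NW_1\approx W(\bq)\,\frac{N^{2\tau-2}}{\Gamma(\tau)^2}
\ee
Replacing the sum by an integral and using (\ref{beta}), we find that the difference is
\be
\frac{ig^2E^3\Omega}{8\,\Gamma(\tau)^2}\,\Lambda^{2\tau-1}B(\tau-\tfrac12,\beta+1)\,W(\bq)
\ee
By (\ref{eta0}) this equals $i\,{\rm Im}\,\eta\;W(\bq)$, as unitarity requires.

Thus ${\rm Im}\,\delta_2$ removes from $\hat\delta_1^2$ the levels $N\gtrsim\ap E/b$, which oscillate too fast to be excited during the passage. If one writes $\cS=e^{i\hat N}$ with $\hat N$ Hermitian \cite{DPV}, the second-order term of $\hat N$ is (\ref{intro}) with $e^{-i\pi\tau}$ replaced by $\cos\pi\tau$ in (\ref{eta}).

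\section{Conclusions}
\label{Concl}

We have computed the massless two-particle cut of the annulus for arbitrary closed superstring states, at orders $E^3$ and $E^2$ and exactly in $\ap$. At long range this extends the one-loop factorization of \cite{BT} from the first Regge trajectory to the whole spectrum, and carries it one order further in the energy. The new term is the Reggeon vertex times the function (\ref{eta}). The substitution $\bb\to\bb+X$ therefore remains correct at second order, but the function in which it is made receives string corrections that depend logarithmically on the energy.

Two questions remain. The cut does not determine the short-range part of the annulus, which contains the production of open strings. And we have not shown that $\hat\delta_2$ exponentiates, nor proved the $E^{h+1}$ growth conjectured in \cite{BT} for massive states on surfaces with $h>2$ boundaries. Both of the latter would require an analogue of (\ref{tails}) for sphere amplitudes with $h$ sources, which are no longer ratios of Gamma functions.

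\section*{Appendix: the massless annulus}

The elastic amplitude of a massless NS-NS state is given in eqs.~(2.14)--(2.17) of \cite{DDRV10}. Keeping the leading term $(\ap s)^2$ of its overall kinematic factor, it reads
\be
\cA^{ann}_{00}=\frac{g^2(\ap s)^2\pi^{p-6}}{16\,(2\ap)^{\frac{7-p}{2}}}\int_0^\infty\frac{d\lambda}{\lambda^{\beta}}\int_0^1d\zeta\int d\rho\int_0^1d\omega\;e^{-\ap sV_s-\tau V_t}
\ee
where $|\rho|<\min(\zeta,1-\zeta)$ and, with $\theta_1(z)=\theta_1(z|i\lambda)$,
\begin{align}
V_s&=-2\pi\lambda\rho^2+\log\frac{\theta_1(i\lambda(\zeta+\rho))\,\theta_1(i\lambda(\zeta-\rho))}{\theta_1(i\lambda\zeta+\omega)\,\theta_1(i\lambda\zeta-\omega)}\\
V_t&=2\pi\lambda(\zeta^2-\rho^2)+\log\frac{\theta_1(i\lambda\rho+\omega)\,\theta_1(i\lambda\rho-\omega)}{\theta_1(i\lambda\zeta+\omega)\,\theta_1(i\lambda\zeta-\omega)}
\end{align}
The rest of the kinematic factor is smaller by at least one power of $E$ and does not affect $\eta$.

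Take $s<0$ and change variables to
\be
T=\frac{\pi\ap\lambda}{2}\,,\quad T_1=\zeta T\,,\quad T_2=(1-\zeta)T\,,\quad y=2\pi\lambda\rho\,,\quad\sigma=2\pi\omega
\ee
The cut comes from $T_1,T_2\to\infty$. In this region the product formula for $\theta_1$ gives
\be
e^{-\ap sV_s-\tau V_t}=\exp\left[\frac{T_1T_2}{T}\,t+\frac{\ap^2P^2y^2}{4T}\right]\left|2\sinh\frac{y+i\sigma}{2}\right|^{-2\tau}(1+\dots)
\ee
with $P^2=s+t/4$. The dots are powers of $e^{-4T_1/\ap}$ and $e^{-4T_2/\ap}$, which describe massive exchanges and have no cut for $\tau<1$. The exponential is a Gaussian integral,
\be
(4\pi T)^{-\frac{9-p}{2}}\exp\left[\frac{T_1T_2}{T}\,t+\frac{\ap^2P^2y^2}{4T}\right]=\int\frac{d^{9-p}k_1}{(2\pi)^{9-p}}\,e^{-T_1k_1^2-T_2k_2^2-2\nu y}
\ee
and the measure is
\be
\frac{d\lambda\,d\zeta\,d\rho\,d\omega}{\lambda^\beta}=\frac{(2\pi^2\ap)^{\frac{9-p}{2}}}{\pi^4\ap^2}\,\frac{dT_1\,dT_2\,dy\,d\sigma}{(4\pi T)^{\frac{9-p}{2}}}
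\ee
The constants combine into $\ap g^2s^2/8\pi$. The integrals over $T_1$ and $T_2$ give $1/k_1^2k_2^2$, and their lower limits only add factors that equal one on shell. This is (\ref{loopint}) with the left-hand side of (\ref{M0}) in place of $\cM$. The right-hand side follows from (\ref{VS}) with $z=e^{y+i\sigma}$.

\begin{thebibliography}{99}

\bibitem{ACV} D.~Amati, M.~Ciafaloni and G.~Veneziano, Phys.\ Lett.\ B {\bf 197} (1987) 81; Int.\ J.\ Mod.\ Phys.\ A {\bf 3} (1988) 1615.

\bibitem{DDRV10} G.~D'Appollonio, P.~Di Vecchia, R.~Russo and G.~Veneziano, ``High-energy string-brane scattering: leading eikonal and beyond,'' JHEP {\bf 1011} (2010) 100 [arXiv:1008.4773].

\bibitem{BT} M.~Bianchi and P.~Teresi, ``Scattering higher spins off D-branes,'' arXiv:1108.1071.

\bibitem{BM} W.~Black and C.~Monni, ``High energy string-brane scattering for massive states,'' arXiv:1107.4321.

\bibitem{DDRV13} G.~D'Appollonio, P.~Di Vecchia, R.~Russo and G.~Veneziano, ``Microscopic unitary description of tidal excitations in high-energy string-brane collisions,'' arXiv:1310.1254.

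\bibitem{CKL} C.~Cantoni, S.~Komatsu and J.~H.~Lee, ``Stringy Reggeons and high energy scattering,'' arXiv:2612.19011.

\bibitem{BAC} A.~Bellini, M.~Ademollo and M.~Ciafaloni, ``Superstring one-loop and gravitino contributions to Planckian scattering,'' arXiv:hep-th/9207113.

\bibitem{CDRT} A.~Koemans Collado, P.~Di Vecchia, R.~Russo and S.~Thomas, ``The subleading eikonal in supergravity theories,'' arXiv:1807.04588.

\bibitem{Review} P.~Di Vecchia, C.~Heissenberg, R.~Russo and G.~Veneziano, ``The gravitational eikonal: from particle, string and brane collisions to black-hole encounters,'' arXiv:2306.16488.

\bibitem{NR} D.~Neill and I.~Z.~Rothstein, ``Classical space-times from the S matrix,'' arXiv:1304.7263.

\bibitem{ABC} M.~Ademollo, A.~Bellini and M.~Ciafaloni, Phys.\ Lett.\ B {\bf 223} (1989) 318; Nucl.\ Phys.\ B {\bf 338} (1990) 114.

\bibitem{BPST} R.~C.~Brower, J.~Polchinski, M.~J.~Strassler and C.-I.~Tan, ``The Pomeron and gauge/string duality,'' arXiv:hep-th/0603115.

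\bibitem{KKSZ} M.~Kolo\u{g}lu, P.~Kravchuk, D.~Simmons-Duffin and A.~Zhiboedov, ``Shocks, superconvergence, and a stringy equivalence principle,'' arXiv:1904.05905.

\bibitem{DDF} E.~Del Giudice, P.~Di Vecchia and S.~Fubini, Annals Phys.\ {\bf 70} (1972) 378.

\bibitem{Boundary} P.~Di Vecchia, M.~Frau, I.~Pesando, S.~Sciuto, A.~Lerda and R.~Russo, ``Classical $p$-branes from boundary state,'' arXiv:hep-th/9707068.

\bibitem{PS} R.~Pius and A.~Sen, ``Cutkosky rules for superstring field theory,'' arXiv:1604.01783.

\bibitem{DPV} P.~H.~Damgaard, L.~Plant\'e and P.~Vanhove, ``On an exponential representation of the gravitational S-matrix,'' arXiv:2107.12891.

\end{thebibliography}

\end{document}
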